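\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\operatorname{err}}

\title{Optimal dense model theorem for random discrete structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dense model theorem replaces every subset of a $p$-random set by a subset of the ground set with the same rescaled statistics, up to an error $\varepsilon$. For an $N$-vertex hypergraph satisfying the usual second-moment condition at density $q$ with constant $K$, Nenadov recently constructed such models when $p/q$ is exponentially large in $K/\varepsilon^2$. We show that $p\ge CKq/\varepsilon^2$ suffices, where $C$ is an absolute constant, independent even of the uniformity. One model preserves $\exp(\varepsilon^2Np/(CK))$ prescribed counts, and the failure probability is at most the reciprocal of this number. All three bounds are optimal up to the value of $C$. For almost regular hypergraphs we also give a necessary and sufficient condition for dense models to exist. For strictly balanced structures, such as cliques, cycles and arithmetic progressions, we determine the order of the error near the threshold.
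\end{abstract}

\section{Introduction}

Many extremal theorems remain true inside a sparse random set. R\"odl and Ruci\'nski \cite{RR} proved this for Ramsey's theorem, and Conlon and Gowers \cite{CG} and Schacht \cite{Sch} for the theorems of Tur\'an and Szemer\'edi. Hypergraph containers \cite{BMS,ST} later gave another route to these results.

A particularly informative form of such transference is a \emph{dense model theorem}. For a fixed graph $H$, it assigns to each $G\subseteq G(n,p)$ a graph $D\subseteq K_n$ with $e(G)\approx p\,e(D)$, such that $G$ has about $p^{e(H)}$ times as many copies of $H$ as $D$. The errors are an $\varepsilon$-fraction of the expected totals in $G(n,p)$. This is possible once $p\ge Tn^{-1/m_2(H)}$, where $m_2(H)$ is the maximum of $(e(F)-1)/(v(F)-2)$ over $F\subseteq H$ with $v(F)\ge3$. The exponent of $n$ is known to be correct. Our subject is how $T$, and the other constants in such theorems, depend on the parameters. The closest earlier results are the following.

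\begin{itemize}
\item Building on Green and Tao \cite{GT}, Conlon and Gowers \cite{CG} obtained dense models for strictly balanced structures. Allen, B\"ottcher, Lada, and Mergoni Cecchelli \cite{ABLM} removed the balance assumption, and allowed colourings and exponentially many weighted counts. Both arguments combine duality with polynomial approximation, and the results are stated with unspecified constants.

\item Nenadov \cite[Theorem 1.1]{Nen} proved a dense model theorem for $k$-uniform hypergraphs under the second-moment condition \eqref{eq:hyp} below, using fingerprints and the deletion method. For $\varepsilon\le1$, his proof takes $T>\exp(k^2K/\varepsilon^2)$.

\item Bei and Wu \cite{BW} recently bounded the change in the optimum of one multilinear objective under random sampling; see also \cite{BK} for Max-Cut. For an objective supported on a $k$-uniform hypergraph $\cH$ with $N$ vertices, their relative error is of order $\sqrt{N^{k-1}/(p\,e(\cH))}$. This gives the optimal sampling rate, proportional to $\varepsilon^{-2}$, for graphs and for dense hypergraphs. It is trivial when $e(\cH)\le N^{k-1}$, as happens for triangles and for arithmetic progressions.
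\end{itemize}

\paragraph{Hypergraph setup.}
Throughout, $\cH$ is a $k$-uniform hypergraph with at least one edge on a set $V$ of size $N$. The random set $V_p$ contains each vertex independently with probability $p$. Following \cite{Nen}, we write $e_\cH(S)=e(\cH[S])$ and
$$
\mu_\cH(q)=e(\cH)q^k,\qquad \Delta_\cH(q)=\sum_{h\cap h'\ne\emptyset}q^{|h\cup h'|},
$$
summing over ordered pairs of edges, with $h=h'$ allowed.

As in \cite{ABLM}, we work with colourings and weights. Fix $r\ge2$. A \emph{colouring} of $S\subseteq V$ is a map $\chi\colon S\to[r]$. A \emph{vertex test} is a function $a\colon V\times[r]\to[0,1]$. An \emph{edge test} $w$ assigns a weight $w(h,\kappa)\in[0,1]$ to each edge $h$ and each colouring $\kappa$ of $h$. Their values on $\chi$ are
$$
a(\chi)=\sum_{v\in S}a(v,\chi(v)),\qquad w(\chi)=\sum_{h\in\cH[S]}w(h,\chi|_h).
$$

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $k,r\ge2$, $\varepsilon\in(0,1]$ and $K\ge1$, and set
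$$
\delta=\frac{c\,\varepsilon^2}{K\,r\log r}.
$$
Suppose that $q\in[1/N,1]$ satisfies
\begin{equation}\label{eq:hyp}
\Delta_\cH(q)\le K\frac{\mu_\cH(q)^2}{Nq}.
\end{equation}
Let $p\in[q/\delta,1]$, let $\mu=\mu_\cH(p)$, and let $\cT$ be a family of at most $e^{\delta Np}$ tests. With probability at least $1-e^{-\delta Np}$, the set $X\sim V_p$ has the following property. For every colouring $\chi$ of $X$ there is a colouring $\chi^*$ of $V$ such that
\begin{equation}\label{eq:vertex}
|a(\chi)-p\,a(\chi^*)|\le\varepsilon Np/\sqrt K
\end{equation}
for every vertex test $a\in\cT$, and
\begin{equation}\label{eq:edge}
-\varepsilon\mu\le w(\chi|_{X'})-p^kw(\chi^*)\le\varepsilon\mu+\bigl(e_\cH(X')-\mu\bigr)
\end{equation}
for every edge test $w\in\cT$ and every $X'\subseteq X$ with $|X\setminus X'|\le\delta Np$.
\end{theorem}

To model a set $Y\subseteq X'$, take $r=2$, give colour $1$ to $Y$ and colour $2$ to $X\setminus Y$, and let $C$ be the first colour class of $\chi^*$. The quantities $|Y\cap A|$ and $e_\cH(Y)$ are values of tests. If $e_\cH(X')\le(1+\varepsilon/4)\mu$, then Theorem \ref{thm:main}, applied with $\varepsilon/2$, gives
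\begin{equation}\label{eq:sets}
\bigl||Y\cap A|-p|C\cap A|\bigr|\le\varepsilon Np,\qquad |e_\cH(Y)-p^ke_\cH(C)|\le\varepsilon\mu
\end{equation}
for exponentially many prescribed sets $A$. This is the conclusion of \cite[Theorem 1.1]{Nen}, now with $T=O(K/\varepsilon^2)$. The size condition there has the form $|X'|\ge(1-\delta/2)Np$. It implies ours unless $|X|>(1+\delta/2)Np$, an event of probability at most $e^{-\delta^2Np/12}$.

The parameter $\delta$ governs the range of $p$, the failure probability and the number of tests. It has the right order in each of these roles.

\begin{theorem}\label{thm:optimal}
There is an absolute constant $C$ with the following property. Let $r=2$, $k\ge2$, $K\ge9k^2$ and $0<\varepsilon\le1/C$. There are a value of $q$ and arbitrarily large $k$-uniform hypergraphs satisfying \eqref{eq:hyp} for which the conclusion of Theorem \ref{thm:main} fails
\begin{enumerate}[label=\textup{(\alph*)}]
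\item with probability $1-o(1)$, for two tests and some $p\ge Kq/(C\varepsilon^2)$;
\item with probability at least $\exp(-C\varepsilon^2Np/K)$, for one test and some $p\ge q/\delta$;
\item with probability $1-o(1)$, for at most $\exp(C\varepsilon^2Np/K)$ tests and some $p\ge q/\delta$.
\end{enumerate}
In \textup{(a)}, even \eqref{eq:sets} fails, with $X'=X$ and a single set $A$.
\end{theorem}

We do not claim that the dependence on $r$ is optimal.

Next we turn from the worst case to individual hypergraphs. Let $\err(X,\cT)$ be the least $\tau$ such that every colouring $\chi$ of $X$ has a \emph{model}, that is, a colouring $\chi^*$ of $V$ with
$$
|a(\chi)-p\,a(\chi^*)|\le\tau Np,\qquad |w(\chi)-p^kw(\chi^*)|\le\tau\mu_\cH(p)
$$
for all tests in $\cT$. Let $d_j$ be the maximum number of edges containing a given set of $j$ vertices. The fluctuation of the degrees in $\cH[X]$, for $X\sim V_p$, is measured by
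$$
\sigma(p)=\frac1{\mu_\cH(p)}\,\E\sum_{v\in X}\bigl|\deg_{\cH[X]}(v)-p^{k-1}\deg_\cH(v)\bigr|.
$$

\begin{theorem}\label{thm:iff}
Suppose $k\ge2$, $d_1\le Ke(\cH)/N$ and $0<p\le1/2$. Every family $\cT$ of $m\ge1$ tests satisfies
$$
\E\err(V_p,\cT)=O\Bigl(\sigma(p)^{1/(2k-1)}+\sqrt{\log(2m)/(Np)}\Bigr),
$$
and some family of two tests satisfies $\E\err(V_p,\cT)=\Omega(\sigma(p))$. The implicit constants depend only on $k,r,K$.
\end{theorem}

Thus, for almost regular hypergraphs with $Np\to\infty$, the expected error tends to zero for all families of $e^{o(Np)}$ tests \emph{if and only if} $\sigma(p)\to0$. No second-moment condition is involved. For strictly balanced structures near the threshold, the lower bound is the truth.

\begin{theorem}\label{thm:strict}
Let $k\ge3$, $r\ge2$, $K\ge1$ and $\gamma>0$, and let $N$ be sufficiently large. Set $d=e(\cH)/N$ and $q=d^{-1/(k-1)}$, and suppose that
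$$
q\le N^{-\gamma},\qquad d_1\le Kd,\qquad d_j\le N^{-\gamma}q^{j-1}d\quad(2\le j\le k-1).
$$
If $q\le p\le qN^{\gamma/(3k^2)}$, then every nonempty family $\cT$ of at most $\exp(N^{1-\gamma}p)$ tests satisfies
$$
\E\err(V_p,\cT)=O\bigl((q/p)^{(k-1)/2}\bigr).
$$
For some family of two tests, this is the exact order of magnitude. The implicit constants depend only on $k,r,K,\gamma$.
\end{theorem}

This applies to $k$-term progressions in $[N]$. It also applies to copies of any graph $H$ with $k\ge3$ edges that is \emph{strictly $2$-balanced}, meaning that only $F=H$ attains $m_2(H)$. In these cases the optimal constant $T$ has order $\varepsilon^{-2/(k-1)}$. We do not determine the order of the error for larger $p$, or for graphs that are not strictly $2$-balanced.

\paragraph{Main idea.}
As in the duality proofs of Gowers \cite{Gow} and Reingold, Trevisan, Tulsiani, and Vadhan \cite{RTTV}, it suffices to show that $X$ has small correlation with the pointwise maxima of certain averaged degree functions. The usual next step approximates the maximum by a polynomial. We instead symmetrise and remove the maximum by the contraction principle \cite{LT,Mau}, at no cost in $\varepsilon$. Bei and Wu \cite{BW} also use symmetrisation and contraction, and then bound the resulting process by a Frobenius norm.

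To reach sparse hypergraphs, we write each degree function as an average of functions determined by $q$-random samples, in the spirit of Katz and Trevisan \cite{KT} and of the fingerprints in \cite{Nen}. Contraction has already made the problem linear, so a sample need not approximate anything. It only has to be unbiased with bounded variance, which is what \eqref{eq:hyp} provides. A variance penalty, similar to the offsets of \cite{LRS}, keeps the constants independent of $k$. Finally, Talagrand's inequality turns the bound in expectation into an exponential tail bound.

\paragraph{Structure of the paper.}
Section \ref{sec:sym} reduces the existence of models to an estimate on random signs, and Section \ref{sec:sample} proves that estimate. Sections \ref{sec:main}--\ref{sec:strict} contain the proofs of the four theorems. In Section \ref{sec:example} we deduce a counting lemma for random graphs with polynomial bounds.

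\paragraph{Use of AI.}
The results and the text of this paper were produced by an AI system.

\section{Symmetrisation lemma}\label{sec:sym}

We identify a colouring $\chi$ of a subset of $V$ with the vector in $\{0,1\}^{V\times[r]}$ whose $(v,i)$ entry indicates $\chi(v)=i$. For $x\in\mathbb R^{V\times[r]}$, put $\bar x_v=\sum_ix_{v,i}$. Consider polynomials
$$
P(y)=\sum_{h\subseteq V}b_h\prod_{v\in h}y_v,\qquad
Q(x)=\sum_{h\subseteq V}\ \sum_{\kappa\colon h\to[r]}b_{h,\kappa}\prod_{v\in h}x_{v,\kappa(v)}.
$$
We say that $P$ \emph{dominates} $Q$ if $|b_{h,\kappa}|\le b_h$ for all $h,\kappa$. In that case $|\partial_{v,i}Q(x)|\le\partial_vP(\bar x)$ for $x\ge0$. Note that $Q$ and its derivatives are affine in each block $(x_{v,i})_{i\in[r]}$.

Tests $a$ and $w$ give polynomials $Q_a$ and $Q_w$ with coefficients $a(v,i)/N$ and $w(h,\kappa)/e(\cH)$. These are dominated, respectively, by
$$
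P_V(y)=\frac1N\sum_{v\in V}y_v\qquad\text{and}\qquad P_\cH(y)=\frac1{e(\cH)}\sum_{h\in\cH}\prod_{v\in h}y_v.
$$

In this section and the next, $\cQ$ is any family of $m\ge1$ polynomials dominated by a fixed $P$, and $X\sim V_p$. Define
$$
\err(X,\cQ)=\max_{\chi\colon X\to[r]}\ \min_{\chi^*\colon V\to[r]}\ \max_{Q\in\cQ}|Q(\chi/p)-Q(\chi^*)|.
$$
For tests this agrees with the earlier definition. Writing $\nu_q=\one_{V_q}/q$, set
\begin{equation}\label{eq:Lambda}
\Lambda_P(q)=\sum_v\E\bigl(\partial_vP(\nu_q)\bigr)^2=\sum_{h,h'}b_hb_{h'}|h\cap h'|\,q^{1-|h\cap h'|}.
\end{equation}

We use a standard consequence of the bounded differences inequality \cite[Sections 2.5 and 6.1]{BLM}. Suppose $Z_1,\ldots,Z_M$ are functions of the same independent variables, and changing the $v$th variable changes each of them by at most $c_v$. Then
\begin{equation}\label{eq:max}
\E\max_jZ_j\le\max_j\E Z_j+\Bigl(\tfrac12\log M\sum_vc_v^2\Bigr)^{1/2}.
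\end{equation}

The letters $\zeta_v$ and $\zeta_{v,i}$ always denote independent uniform signs. The following is a form of Maurer's contraction inequality \cite{Mau}. We include its short proof.

\begin{lemma}\label{lem:contract}
Let $U$ be finite, and let $\phi_{v,i}$ $(v\in U,\ i\in[r])$ and $b$ be bounded real functions on a nonempty set. Then
$$
\E\sup_t\Bigl(b(t)+\sum_v\zeta_v\max_i\phi_{v,i}(t)\Bigr)\le\E\sup_t\Bigl(b(t)+\sum_{v,i}\zeta_{v,i}\phi_{v,i}(t)\Bigr).
$$
\end{lemma}
\begin{proof}
We may replace the terms one at a time, absorbing the others into $b$. So assume $|U|=1$ and omit $v$. The left side equals
$$
\tfrac12\sup_{t,t'}\Bigl(b(t)+b(t')+\max_i\phi_i(t)-\max_i\phi_i(t')\Bigr).
$$
By Jensen's inequality, the difference of the maxima is at most
$$
\max_i|\phi_i(t)-\phi_i(t')|\le\E\Bigl|\sum_i\zeta_i\bigl(\phi_i(t)-\phi_i(t')\bigr)\Bigr|.
$$
Move the expectation outside the supremum. The absolute value can then be dropped, by the symmetry between $t$ and $t'$. The supremum now splits into two suprema, and the expectation of each is the right side of the lemma.
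\end{proof}

For $U\subseteq V$, let $\Omega(U)$ be the finite set of triples $\omega=(Q,\chi,\psi)$ in which $Q\in\cQ\cup-\cQ$, $\chi$ is a colouring of a subset of $U$, and $\psi$ is a colouring of $V$. Put
$$
u^\omega(s)=s\chi/p+(1-s)\psi,\qquad\phi^\omega=\int_0^1\nabla Q(u^\omega(s))\,ds.
$$

\begin{lemma}\label{lem:sym}
Let $\tilde X$ be an independent copy of $X$. For any fixed numbers $\beta_v^\omega\ge0$, indexed by $v\in V$ and $\omega\in\Omega(V)$,
\begin{align*}
\E\err(X,\cQ)\le{}&\E\max_{\omega\in\Omega(X\cup\tilde X)}\ \sum_{v\in X\triangle\tilde X}\Bigl(\frac1p\sum_i\zeta_{v,i}\phi^\omega_{v,i}-\beta_v^\omega\Bigr)\\
&+\E\max_{\omega\in\Omega(X)}\sum_v(\one_X(v)+p)\beta_v^\omega+\sqrt{2\Lambda_P(1)\log(2m)}.
\end{align*}
\end{lemma}
\begin{proof}
For a probability distribution $\rho$ on $\Omega(V)$, let $\phi^\rho$ and $\beta^\rho$ denote the corresponding averages, and put $M_v^\rho=\max_i\phi^\rho_{v,i}$.

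Fix $X$ and a colouring $\chi$ of $X$, and put $f=\chi/p$. Let $g$ range over the nonnegative vectors with $\bar g=\one$. For every $\rho$,
$$
\langle f,\phi^\rho\rangle\le\sum_{v\in X}M_v^\rho/p\qquad\text{and}\qquad\max_g\langle g,\phi^\rho\rangle=\sum_vM_v^\rho.
$$
By the minimax theorem, there is therefore a single $g$ such that, for all $\omega\in\Omega(X)$,
$$
\langle f-g,\phi^\omega\rangle\le\Gamma(X):=\max_{\rho\text{ on }\Omega(X)}\sum_v\bigl(\one_X(v)/p-1\bigr)M_v^\rho.
$$
Let $\psi$ be a random colouring of $V$ in which each $v$ independently receives colour $i$ with probability $g_{v,i}$. Since $\nabla Q$ is affine in each block, every $Q\in\cQ\cup-\cQ$ satisfies
$$
Q(f)-Q(g)=\int_0^1\langle f-g,\nabla Q(sf+(1-s)g)\rangle\,ds=\E_\psi\langle f-g,\phi^{(Q,\chi,\psi)}\rangle\le\Gamma(X).
$$
Moreover, $\E Q(\psi)=Q(g)$, and recolouring $v$ changes $Q(\psi)$ by at most $2\partial_vP(\one)$. By \eqref{eq:max}, some outcome $\chi^*$ of $\psi$ satisfies $|Q(\chi^*)-Q(g)|\le\sqrt{2\Lambda_P(1)\log(2m)}$ for all $Q\in\cQ$.

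It remains to bound $\E\Gamma(X)$. We have $\E\one_{\tilde X}(v)/p=1$ and $\Pr(v\in X\triangle\tilde X\mid X)\le\one_X(v)+p$. As $\Omega(X)\subseteq\Omega(X\cup\tilde X)$, this gives
\begin{align*}
\Gamma(X)\le{}&\E_{\tilde X}\max_{\rho\text{ on }\Omega(X\cup\tilde X)}\ \sum_{v\in X\triangle\tilde X}\Bigl(\frac{\one_X(v)-\one_{\tilde X}(v)}pM_v^\rho-\beta_v^\rho\Bigr)\\
&+\max_{\omega\in\Omega(X)}\sum_v(\one_X(v)+p)\beta_v^\omega.
\end{align*}
Condition on $X\cup\tilde X$ and $X\cap\tilde X$. This fixes the range of $\rho$ in the first maximum, and the differences $\one_X(v)-\one_{\tilde X}(v)$ for $v\in X\triangle\tilde X$ become independent uniform signs. Apply Lemma \ref{lem:contract}. The resulting expression is linear in $\rho$, so its maximum is attained at a point mass.
\end{proof}

\section{Sampling lemma}\label{sec:sample}

The next lemma is the central estimate. It requires no hypothesis on the overlaps, and the degree of $P$ does not appear in it. Write $\ell(t)=\log\cosh t$.

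\begin{lemma}\label{lem:sample}
Let $0<q\le p$ and $\lambda>0$, and put $I=\log(2m)+3qN\log(er)$. Then
\begin{equation}\label{eq:cosh}
\E\err(X,\cQ)\le\frac I\lambda+\frac{2rp}\lambda\sum_v\E\,\ell\Bigl(\frac\lambda p\,\partial_vP(\nu_q)\Bigr)+\sqrt{2\Lambda_P(1)\log(2m)}.
\end{equation}
In particular,
\begin{equation}\label{eq:quadratic}
\E\err(X,\cQ)\le4\sqrt{rI\Lambda_P(q)/p}.
\end{equation}
\end{lemma}
\begin{proof}
Given $\omega=(Q,\chi,\psi)$, define a random partial colouring $z$ as follows. Choose $s\in[0,1]$ uniformly. Then, independently for each $v$, give $v$ colour $i$ with probability $q\,u^\omega(s)_{v,i}$, and otherwise leave it uncoloured. These probabilities sum to at most $q/p\le1$. Write $\E_\omega$ for the expectation over $z$. Since $\nabla Q$ is affine in each block,
$$
\phi^\omega=\E_\omega\nabla Q(z/q).
$$
We apply Lemma \ref{lem:sym} with
$$
\beta_v^\omega=\frac r\lambda\,\E_\omega\,\ell\Bigl(\frac\lambda p\,\partial_vP(\bar z/q)\Bigr).
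$$

To bound the first term in that lemma, fix $X$ and $\tilde X$, and put $U=X\cup\tilde X$. Set
$$
G(Q,z)=\sum_{v\in X\triangle\tilde X}\sum_{i\in[r]}\Bigl[\frac\lambda p\,\zeta_{v,i}\,\partial_{v,i}Q(z/q)-\ell\Bigl(\frac\lambda p\,\partial_vP(\bar z/q)\Bigr)\Bigr].
$$
The quantity to be maximised is $\lambda^{-1}\E_\omega G(Q,z)$. By domination, $\E_\zeta e^{G(Q,z)}\le1$ for every fixed $Q$ and $z$.

Let $\theta_v=q/p$ for $v\in U$ and $\theta_v=q$ otherwise, and put $\Theta=\sum_v\theta_v$. Write $|z|$ for the number of coloured vertices and $\theta(z)$ for the product of $\theta_v$ over these vertices. For every $\omega\in\Omega(U)$, each outcome $z$ has probability at most $\theta(z)$, and $\E_\omega|z|\le\Theta$. By Jensen's inequality,
$$
\exp\bigl(\E_\omega G(Q,z)-\Theta\log r\bigr)\le\E_\omega\bigl[r^{-|z|}e^{G(Q,z)}\bigr]\le\sum_{Q'\in\cQ\cup-\cQ}\ \sum_z\theta(z)r^{-|z|}e^{G(Q',z)}.
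$$
The right side does not depend on $\omega$. Its expectation over the signs is at most $2m\prod_v(1+\theta_v)\le2me^\Theta$. Another application of Jensen's inequality gives
$$
\E_\zeta\max_{\omega\in\Omega(U)}\E_\omega G(Q,z)\le\log(2m)+\Theta\log(er).
$$
Since $\E\Theta\le3qN$, the first term is at most $I/\lambda$.

For the second term, fix $X$ and $s$. Let $S$ contain each $v$ independently with probability $q(s\one_X(v)/p+1-s)$. For every $\omega\in\Omega(X)$, the set of coloured vertices is stochastically dominated by $S$. As $\partial_vP$ is nonnegative and increasing on nonnegative vectors,
$$
\beta_v^\omega\le\frac r\lambda\int_0^1\E_S\,\ell\Bigl(\frac\lambda p\,\partial_vP(\one_S/q)\Bigr)ds.
$$
After averaging over $X$, the set $S$ is distributed as $V_q$ for each $s$. Furthermore, $\partial_vP(\one_S/q)$ depends only on $S\setminus\{v\}$, which is independent of $\one_X(v)$. Since $\E(\one_X(v)+p)=2p$, we obtain \eqref{eq:cosh}.

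Finally, $\ell(t)\le t^2/2$, so the first two terms of \eqref{eq:cosh} sum to at most $I/\lambda+\lambda r\Lambda_P(q)/p$. Optimising $\lambda$ and using $\Lambda_P(1)\le\Lambda_P(q)$ gives \eqref{eq:quadratic}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Tal}. For a nonempty family $\cB\subseteq2^V$ and $s\ge0$, it states that
\begin{equation}\label{eq:tal}
\Pr(V_p\in\cB)\,\Pr\bigl(\operatorname{dist}(V_p,\cB)\ge s\bigr)\le e^{-s^2/4},
\end{equation}
where
$$
\operatorname{dist}(Z,\cB)=\sup_{\alpha\ge0,\ \|\alpha\|_2\le1}\ \min_{X\in\cB}\sum_{v\in X\triangle Z}\alpha_v.
$$

Assume \eqref{eq:hyp} and $\cT\ne\emptyset$. Put $P_1=\sqrt KP_V$, $P_2=P_\cH$ and $P=P_1+P_2$. Let $\cQ$ consist of the polynomials $\sqrt KQ_a$ and $Q_w$ for $a,w\in\cT$. Condition \eqref{eq:hyp} can be rewritten as
$$
e(\cH)^{-2}\sum_{h\cap h'\ne\emptyset}q^{1-|h\cap h'|}\le K/N.
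$$
Since $j2^{1-j}\le1$ for every integer $j\ge1$, \eqref{eq:Lambda} gives $\Lambda_{P_2}(q')\le K/N$ whenever $2q\le q'\le1$. Also $\Lambda_{P_1}(q')=K/N$. For such $q'$ we conclude that
\begin{equation}\label{eq:var}
\Lambda_P(q')\le4K/N\qquad\text{and}\qquad\operatorname{Var}P_j(\nu_{q'})\le K/(Nq')\quad(j=1,2).
\end{equation}
The variance bound for $P_2$ holds because $\operatorname{Var}P_2(\nu_{q'})\le\Delta_\cH(q')/\mu_\cH(q')^2$.

\begin{lemma}\label{lem:boost}
Suppose \eqref{eq:hyp} holds, $2q\le p\le1$, and $\delta$ is any number in $[1/(Np),1/9]$. Put $\tau=\E\err(V_p,\cQ)+\sqrt{K\delta}$. Then, with probability at least $1-e^{-\delta Np}$, the conclusion of Theorem \ref{thm:main} holds with $44\tau$ in place of $\varepsilon$.
\end{lemma}
\begin{proof}
Put $t=\delta Np\ge1$, and write $P_j[S]=P_j(\one_S/p)$. For $Z\subseteq V$, define the vector $\alpha=\alpha(Z)$ by
$$
\alpha_v=\one_Z(v)\,\partial_vP(\one_Z/p)/p.
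$$
Deleting a set $R$ from $Z$ decreases each $P_j[Z]$ by at most $\sum_{v\in R}\alpha_v$. By \eqref{eq:var}, $\E\|\alpha(V_p)\|_2^2=\Lambda_P(p)/p\le4K/(Np)$. Call $Z$ \emph{good} if
$$
\err(Z,\cQ)\le8\tau,\qquad\|\alpha\|_2^2\le\frac{32K}{Np},\qquad|P_j[Z]-P_j(\one)|\le3\tau\quad(j=1,2).
$$
By the inequalities of Markov and Chebyshev, $V_p$ is good with probability at least $1-\frac18-\frac18-\frac29>\frac12$.

Let $\cB$ be the family of sets $X$ for which no good $Z$ satisfies
\begin{equation}\label{eq:close}
\sum_{v\in Z\setminus X}\alpha_v\le4\sqrt t\,\|\alpha\|_2.
\end{equation}
If $\cB$ is nonempty, then every good $Z$ has $\operatorname{dist}(Z,\cB)\ge4\sqrt t$. Hence \eqref{eq:tal} gives $\Pr(V_p\in\cB)\le2e^{-4t}$. By Chernoff's inequality, $|V_p|\le(1+3\sqrt\delta)Np$ except with probability $e^{-3t}$. These two probabilities sum to at most $e^{-t}$.

Fix $X\notin\cB$ with $|X|\le(1+3\sqrt\delta)Np$, and fix a good $Z$ satisfying \eqref{eq:close}. If $X'\subseteq X$ and $|X\setminus X'|\le t$, then the Cauchy--Schwarz inequality gives
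$$
P_j[Z]-P_j[Z\cap X']\le\sum_{v\in Z\setminus X'}\alpha_v\le5\sqrt t\,\|\alpha\|_2\le30\tau.
$$
Given a colouring $\chi$ of $X$, extend $\chi|_{X\cap Z}$ arbitrarily to a colouring $\chi_Z$ of $Z$. Let $\chi^*$ be a model of $\chi_Z$ with error at most $8\tau$. Each $Q\in\cQ$ has nonnegative coefficients and is dominated by one of the $P_j$. The colourings $\chi|_{X'}$ and $\chi_Z$ agree on $Z\cap X'$, so
$$
-\bigl(P_j[Z]-P_j[Z\cap X']\bigr)\le Q(\chi|_{X'}/p)-Q(\chi_Z/p)\le P_j[X']-P_j[Z\cap X'].
$$
Combining these estimates, we obtain
$$
-38\tau\le Q(\chi|_{X'}/p)-Q(\chi^*)\le41\tau+P_j[X']-P_j(\one).
$$
For $j=2$ this gives \eqref{eq:edge}. For $j=1$, take $X'=X$ and use $P_1[X]-P_1(\one)\le3\sqrt{K\delta}\le3\tau$ to get \eqref{eq:vertex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\delta Np\ge Nq\ge1$. For small $c$ we also have $\delta\le1/9$, and hence $p\ge2q$. Apply Lemma \ref{lem:sample} with $2q$ in place of $q$. Then $I\le8\delta Np\log(er)$, so \eqref{eq:quadratic} and \eqref{eq:var} give
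$$
\E\err(V_p,\cQ)\le4\sqrt{32K\delta\,r\log(er)}=O(\sqrt c\,\varepsilon),
$$
with an absolute implicit constant. For sufficiently small $c$, the parameter $\tau$ in Lemma \ref{lem:boost} satisfies $44\tau\le\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:optimal}}\label{sec:optimal}

Put $L=\lfloor K/9\rfloor\ge k^2$ and $\lambda=\lfloor(60\varepsilon)^{-2}\rfloor\ge1$. Suppose $D$ is binomial with mean $\lambda$ and success probability at most $1/2$. Its variance is at least $\lambda/2$ and its fourth central moment is at most $4\lambda^2$. H\"older's inequality therefore gives
\begin{equation}\label{eq:binom}
\E(D-\lambda)_+=\tfrac12\E|D-\lambda|\ge\sqrt\lambda/12\ge5\varepsilon\lambda.
\end{equation}

Let $d$ be a multiple of $2\lambda$, large enough that $q:=1/(Ld)\le\delta/2$. Let $n\to\infty$ through multiples of $Ld$, with all other parameters fixed. Take disjoint sets $A,B,W$ with $|A|=n/L$ and $|B|=|W|=n$, so that $N\le3n$. Let $G$ be a spanning union of disjoint complete bipartite graphs on $A\cup B$, called \emph{blocks}, each with $d$ vertices in $A$ and $Ld$ in $B$. The edges of $\cH$ are the unions of an edge of $G$ with a $(k-2)$-subset of $W$.

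Choose two edges of $\cH$ independently and uniformly. They share their vertex in $A$ with probability $L/n$, their vertex in $B$ with probability $1/n$, and both with probability $1/(nd)$. Independently, they meet in $W$ with probability at most $(k-2)^2/n$. All other overlaps of size at least two have probability $O(n^{-2})$. Thus, for large $n$,
$$
\frac{\Delta_\cH(q)}{\mu_\cH(q)^2}\le\frac{L+1+1/(dq)+(k-2)^2+o(1)}{nq}\le\frac{3L}{nq}\le\frac K{Nq},
$$
which is \eqref{eq:hyp}.

\emph{Part (a).} Take $p=\lambda/d=\lambda Lq=\Omega(Kq/\varepsilon^2)$. In each block, the number $D$ of vertices of $X\cap A$ is binomial with mean $\lambda$. Obtain $Y$ from $X$ by deleting the vertices of $B$ in all blocks with $D\le\lambda$. By the law of large numbers, with high probability $e_\cH(X)=(1+o(1))\mu$ and
$$
\frac{e_\cH(Y)}\mu-\frac{|Y\cap B|}{np}=\frac{\E[D\one_{D>\lambda}]}\lambda-\Pr(D>\lambda)+o(1)\ge5\varepsilon-o(1).
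$$
On the other hand, every $Y^*\subseteq V$ satisfies $e_\cH(Y^*)/e(\cH)\le|Y^*\cap B|/n$. A model satisfying \eqref{eq:sets} for the set $B$ would therefore give $5\varepsilon\le4\varepsilon+o(1)$. The same contradiction follows from \eqref{eq:vertex} and \eqref{eq:edge}.

For the remaining parts take $p=1/2\ge q/\delta$. For $S\subseteq A$, let $w_S$ be the test that counts the edges meeting $S$, regardless of their colours. Every colouring $\chi^*$ of $V$ has $p^kw_S(\chi^*)=\mu|S|/|A|$. Condition on $X\cap A$, and let $S$ be any set determined by $X\cap A$. By Chebyshev's inequality, with high probability every colouring $\chi$ of $X$ satisfies
\begin{equation}\label{eq:wS}
w_S(\chi)-p^kw_S(\chi^*)=\Bigl(\frac{|X\cap S|-p|S|}{p|A|}+o(1)\Bigr)\mu.
\end{equation}
Taking $S=A$ shows that $e_\cH(X)=(1+o(1))\mu$ with high probability, provided that $|X\cap A|=(1+o(1))p|A|$.

\emph{Part (b).} Fix $S$ with $|S|=|A|/2$. Consider the event that
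$$
|X\cap S|=\lfloor(\tfrac12+3\varepsilon)|S|\rfloor\qquad\text{and}\qquad|X\cap(A\setminus S)|=\lfloor(\tfrac12-3\varepsilon)|S|\rfloor.
$$
By Stirling's formula, it has probability $\exp(-O(\varepsilon^2|A|))=\exp(-O(\varepsilon^2Np/K))$. On this event the right side of \eqref{eq:wS} is $(3\varepsilon+o(1))\mu$, which contradicts \eqref{eq:edge} for $X'=X$.

\emph{Part (c).} Split $A$ into groups of size $2\lambda$, and take the tests $w_S$ for all unions $S$ of groups. There are $2^{|A|/(2\lambda)}=\exp(O(\varepsilon^2Np/K))$ such tests. Let $S$ be the union of the groups containing more than $\lambda$ vertices of $X$. By \eqref{eq:binom} and the law of large numbers, the right side of \eqref{eq:wS} is at least $(5\varepsilon-o(1))\mu$ with high probability. This again contradicts \eqref{eq:edge}.\qed

\section{Proof of Theorem \ref{thm:iff}}\label{sec:iff}

Put $R_v(y)=\partial_vP_\cH(y)-\partial_vP_\cH(\one)$, so that $\sigma(p)=\sum_v\E|R_v(\nu_p)|$. Note that $0<\sigma(p)\le2k$.

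\emph{Upper bound.} We first show that
\begin{equation}\label{eq:extrapolate}
\sigma(q)=O\bigl((p/q)^{k-1}\sigma(p)\bigr)\qquad(0<q\le p).
\end{equation}
Consider two random variables with the same mean, each taking at most two values. If the values of the first lie between those of the second, then every convex function has at least as large an expectation under the second. The function $|R_v|$ is convex in each coordinate, so this comparison can be applied one coordinate at a time.

Let $F(s)=R_v(\one+s(\nu_p-\one))$. The comparison gives $\E|F(s)|\le\E|F(1)|$ for $s\in[0,1]$. For $s_0=2p/q$, the two values $1-s_0$ and $1+s_0(1/p-1)$ enclose $[0,1/q]$, because $p\le1/2$. Hence also $\E|R_v(\nu_q)|\le\E|F(s_0)|$. Now $F$ is a polynomial in $s$ of degree at most $k-1$. Lagrange interpolation at $k$ equally spaced points of $[0,1]$ gives $\E|F(s_0)|=O(s_0^{k-1}\E|F(1)|)$. Summing over $v$ proves \eqref{eq:extrapolate}.

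Apply \eqref{eq:cosh} with $P=P_V+P_\cH$, for which $\partial_vP(\one)\le(K+1)/N$. Since $\ell$ is $1$-Lipschitz,
$$
\ell\Bigl(\frac\lambda p\,\partial_vP(\nu_q)\Bigr)\le\frac{\lambda^2(K+1)^2}{2N^2p^2}+\frac\lambda p|R_v(\nu_q)|.
$$
Optimising $\lambda$ yields
$$
\E\err(V_p,\cT)=O\Bigl(\sqrt{q/p}+\sqrt{\log(2m)/(Np)}+\sigma(q)\Bigr).
$$
Take $q=p\min\{1,\sigma(p)^{2/(2k-1)}\}$ and use \eqref{eq:extrapolate}.

\emph{Lower bound.} Partition $V$ into parts $V^1,\ldots,V^k$ uniformly at random. Let $\cF$ be the set of \emph{transversal} edges, those meeting every part. Let $R'_v$ be the part of $R_v$ contributed by the edges of $\cF$. For $v\in h$, the probability that $v\in V^1$ and $h\in\cF$ is $c_k=(k-1)!/k^k$. By Jensen's inequality, we can fix a partition with
$$
\sum_{v\in V^1}\E|R'_v(\nu_p)|\ge c_k\sigma(p).
$$
Let $w$ count the edges of $\cF$ all of whose vertices have colour $1$. Let $a(v,1)=N\deg_\cF(v)/(Ke(\cH))$ for $v\in V^1$, and let $a$ vanish otherwise. Every colouring $\chi^*$ of $V$ satisfies $Q_w(\chi^*)\le KQ_a(\chi^*)$.

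Given $X$, assign colour $2$ to each $v\in X\cap V^1$ with $R'_v(\one_X/p)<0$, and colour $1$ to the rest of $X$. This colouring $\chi$ shows that
$$
(K+1)\err(X,\{a,w\})\ge Q_w(\chi/p)-KQ_a(\chi/p)=\frac1p\sum_{v\in X\cap V^1}R'_v(\one_X/p)_+.
$$
Each $R'_v(\one_X/p)$ has mean zero and is independent of $\one_X(v)$. The right side therefore has expectation at least $c_k\sigma(p)/2$.\qed

\section{Proof of Theorem \ref{thm:strict}}\label{sec:strict}

Put $\eta=N^{-\gamma}$ and $m=|\cT|$. Averaging gives $d_2\ge d/N$, so $Np\ge Nq\ge1/\eta$ and $\log(2m)/(Np)\le2\eta$.

\subsection*{Upper bound}

We show that
\begin{equation}\label{eq:goal}
\E\err(V_p,\cT)=O\bigl((q/p)^{(k-1)/2}+\eta^{1/(4k)}\sqrt{\log N}\bigr).
\end{equation}
In the stated range of $p$ the first term is at least $\eta^{1/(6k)}$, so this suffices.

Apply Lemma \ref{lem:sym} with $P=P_V+P_\cH$ and $\beta=0$. Its last term is $O(\sqrt\eta)$. Put $U=X\cup\tilde X$. By Jensen's inequality, extending the sum from $X\triangle\tilde X$ to $U$ can only increase the expectation. Write $\xi_v=\zeta_v\one_U(v)/p$. It is then enough to bound, for each colour $i$,
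$$
\E\sup_{Q,u}\sum_v\xi_v\,\partial_{v,i}Q(u),
$$
where $Q$ ranges over the test polynomials and their negatives, and $0\le u_{v,j}\le1+\one_U(v)/p$ for all $v,j$. By \eqref{eq:max}, vertex tests contribute $O(\sqrt\eta)$.

\emph{Reduction to multilinear forms.} For an edge test, the sum runs over pairs $(v,h)$ with $v\in h$. Take a random partition as in Section \ref{sec:iff}, and retain only the pairs with $v\in V^1$ and $h\in\cF$. On average this multiplies the sum by $c_k$, so it suffices to bound the retained sum for each fixed partition.

Write $h_j$ for the vertex of $h$ in $V^j$. Separate the $r^{k-1}$ colour patterns, and split $u$ into a part bounded by $1$ and a part bounded by $\one_U/p$. We are left with $O(1)$ expressions of the form
\begin{equation}\label{eq:form}
\E\sup_{w,x}\frac1{e(\cH)}\sum_{h\in\cF}w(h)\prod_{j=1}^kx_j(h_j).
\end{equation}
Here $w$ ranges over a fixed family of at most $2m$ functions $\cF\to[-1,1]$, and each index $j$ has one of three types:
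\begin{itemize}
\item \emph{signed}: $x_j$ is the restriction of $\xi$ to $V^j$;
\item \emph{dense}: $x_j$ ranges over $[-1,1]^{V^j}$;
\item \emph{sparse}: $x_j$ ranges over the functions on $V^j$ with $|x_j|\le\one_U/p$.
\end{itemize}
The index $1$ is signed.

Sparse indices can be eliminated one at a time. Suppose $j$ is sparse, and condition on all randomness outside $V^j$. The vector $\psi$ of coefficients of $x_j$ then ranges over a fixed set. Use $\Pr(v\in U)\le2p$, the usual symmetrisation inequality, and Lemma \ref{lem:contract} with $|\psi_v|=\max\{\psi_v,-\psi_v\}$. We get
$$
\E\sup_\psi\frac1p\sum_{v\in U\cap V^j}|\psi_v|\le2\sup_\psi\|\psi\|_1+2\,\E\sup_\psi\sum_v\xi_v|\psi_v|\le2\sup_\psi\|\psi\|_1+4\,\E\sup_\psi\sum_v\xi_v\psi_v.
$$
The last two terms correspond to making $j$ dense and signed, respectively. Hence we may assume that no index is sparse.

\emph{Sampling all but two dense indices.} Let $D$ be the set of dense indices, and choose $D_0\subseteq D$ of size $\min\{|D|,2\}$. Put $\theta=q\eta^{1/(2k)}$, and let $F\sim V_\theta$ be independent of everything else. For $j\in D\setminus D_0$, we may take $x_j$ to be $\pm1$-valued. By Jensen's inequality, replacing each such $x_j$ by $x_j\one_F/\theta$ can only increase \eqref{eq:form}.

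Define $y_v=\one_U(v)/p$ on the signed parts, $y_v=1$ on the parts indexed by $D_0$, and $y_v=\one_F(v)/\theta$ on the remaining parts. Put $b_h=e(\cH)^{-1}\prod_{v\in h}y_v$ for $h\in\cF$. For $J\subseteq[k]$, let $M_J$ be the sum of $\E b_hb_{h'}$ over the pairs with $h_j=h'_j$ for all $j\in J$. We claim that
\begin{equation}\label{eq:M}
\begin{gathered}
M_{\{j\}}=O(1/(Np))\quad\text{if $j$ is signed},\\
M_{\{j\}}=O(1/N)\quad\text{and}\quad M_{\{1,j\}}=O(\sqrt\eta/N)\quad\text{if $|D_0|=2$ and $j\in D_0$}.
\end{gathered}
\end{equation}
Indeed, there are $O(e(\cH)d_l)$ pairs with $|h\cap h'|=l$, and $\E b_hb_{h'}=O\bigl(e(\cH)^{-2}\prod_{v\in h\cap h'}\E y_v^2\bigr)$. On the three kinds of part, $\E y_v^2$ is at most $2/p$, $1$ and $1/\theta$, respectively, and $\theta\le p$. So \eqref{eq:M} follows from
$$
d_1\le Kd,\qquad d_l\theta^{1-l}\le\sqrt\eta\,d\quad(2\le l\le k-1),\qquad\theta^{2-k}\le\sqrt\eta\,d,\qquad p^{1-k}\le d.
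$$
The last two inequalities handle $l=k$ in the cases $|D_0|=2$ and $|D_0|\le1$, respectively.

Condition on $U$ and $F$. There are at most $2m2^{|F|}$ choices $\pi$ of $w$ and the sampled vectors $x_j$. For each of them, let $G_\pi$ be the supremum of the form over the vectors $x_j$ with $j\in D_0$. Changing $\zeta_v$ changes $G_\pi$ by at most $2\sum_{h\ni v}b_h$. By \eqref{eq:max}, \eqref{eq:M} and the Cauchy--Schwarz inequality,
$$
\E\max_\pi G_\pi\le\E\max_\pi\E_\zeta G_\pi+O\Bigl(\sqrt{\frac{\log(2m)+\theta N}{Np}}\Bigr)=\E\max_\pi\E_\zeta G_\pi+O(\eta^{1/(4k)}).
$$
It remains to bound $\E_\zeta G_\pi$ uniformly in $\pi$.

\emph{At most one dense index.} If $D=\emptyset$, then $\E_\zeta G_\pi=0$. If $D=\{j\}$, then distinct edges through a vertex of $V^j$ carry orthogonal products of signs. Hence
$$
\E_\zeta G_\pi\le\sum_{v\in V^j}\Bigl(\sum_{h\ni v}b_h^2\Bigr)^{1/2}\le\Bigl(N\sum_hb_h^2\Bigr)^{1/2}.
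$$
Since $\E\sum_hb_h^2\le(2/p)^{k-1}/e(\cH)$, the right side has expectation $O((q/p)^{(k-1)/2})$.

\emph{At least two dense indices.} We discard heavy rows and columns and then use a spectral bound, as in work on locally decodable codes and random differences \cite{AGKM,BG}. The matrix Khintchine inequality \cite[Theorem 4.1.1]{Tro} states that fixed real $n_1\times n_2$ matrices $A_v$ satisfy
$$
\E\Bigl\|\sum_v\zeta_vA_v\Bigr\|\le\sqrt{2\log(n_1+n_2)}\,\max\Bigl\{\Bigl\|\sum_vA_vA_v^{\mathsf T}\Bigr\|,\Bigl\|\sum_vA_v^{\mathsf T}A_v\Bigr\|\Bigr\}^{1/2}.
$$

Let $D_0=\{j,j'\}$, and fix the signs outside $V^1$. Then $G_\pi$ is the supremum of $x_j^{\mathsf T}\bigl(\sum_{v\in V^1}\zeta_vA_v\bigr)x_{j'}$, where the $V^j\times V^{j'}$ matrices $A_v$ satisfy
$$
|A_v(s,t)|\le B_v(s,t):=\sum_{h\supseteq\{v,s,t\}}b_h.
$$
Call a row \emph{heavy} if the corresponding row sum of $\sum_vB_vB_v^{\mathsf T}$ exceeds $\eta^{1/4}/N^2$. Define heavy columns in the same way, using $\sum_vB_v^{\mathsf T}B_v$. These definitions depend only on $U$ and $F$.

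The sum of all entries of $\sum_vB_vB_v^{\mathsf T}$ has expectation $M_{\{1,j'\}}$. By \eqref{eq:M}, the expected number of heavy rows is therefore $O(\eta^{1/4}N)$. Heavy rows contribute at most $\sum_{s\text{ heavy}}\sum_{h\ni s}b_h$ to $G_\pi$. By the Cauchy--Schwarz inequality, this has expectation
$$
O\bigl((\eta^{1/4}NM_{\{j\}})^{1/2}\bigr)=O(\eta^{1/8}).
$$
The same holds for heavy columns.

Now set the heavy rows and columns of every $A_v$ to zero. The norm of a symmetric matrix is at most its largest absolute row sum, so both norms on the right of the Khintchine inequality are at most $\eta^{1/4}/N^2$. As $\|x_j\|_2\|x_{j'}\|_2\le N$, the remaining contribution to $\E_\zeta G_\pi$ is $O(\eta^{1/8}\sqrt{\log N})$. This proves \eqref{eq:goal}.

\subsection*{Lower bound}

Put $\lambda=dp^{k-1}=(p/q)^{k-1}\ge1$. Since $p\le1/2$ for large $N$, Theorem \ref{thm:iff} reduces the task to proving $\sigma(p)=\Omega(\lambda^{-1/2})$.

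Let $Z_v$ count the edges $h\ni v$ with $h\setminus\{v\}\subseteq X$, and let $\lambda_v=\E Z_v\le K\lambda$. Then
$$
\sigma(p)=\frac1{N\lambda}\sum_v\E|Z_v-\lambda_v|.
$$
The average degree is $kd$, so at least $N/K$ vertices have $\lambda_v\ge\lambda$. Fix such a vertex $v$.

By the Chen--Stein bound \cite[Theorem 1]{AGG}, the total variation distance between $Z_v$ and a Poisson variable of mean $\lambda_v$ is at most
$$
\sum_{h\sim h'}p^{2k-2}+\sum_{h\sim h',\ h\ne h'}p^{|h\cup h'|-1},
$$
where $h\sim h'$ means that the two edges share $v$ and at least one other vertex. This is
$$
O\Bigl(\lambda\Bigl(p^{k-1}+\sum_{l=2}^{k-1}d_lp^{k-l}\Bigr)\Bigr)=O\bigl(\eta(p/q)^{2k}\bigr)=o(1).
$$
The Poisson variable has variance $\lambda_v$ and fourth central moment at most $4\lambda_v^2$. By the Paley--Zygmund inequality, it differs from $\lambda_v$ by at least $\sqrt{\lambda_v}/2$ with probability at least $9/64$. Hence $\E|Z_v-\lambda_v|=\Omega(\sqrt\lambda)$, and summing over $v$ completes the proof.\qed

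\section{Example application: two-sided counting lemma}\label{sec:example}

The two-sided counting lemma in random graphs is due to Conlon, Gowers, Samotij, and Schacht \cite{CGSS} for strictly $2$-balanced graphs, and to Allen et al.\ \cite{ABLM} in general. Another proof appears in \cite[Theorem 5.1]{Nen}. We follow the same route through a dense model and obtain polynomial constants.

Write $d_G(U,W)=e_G(U,W)/(|U||W|)$. A pair $(U,W)$ is \emph{$(\varepsilon,p)$-regular} if $|d_G(U',W')-d_G(U,W)|\le\varepsilon p$ whenever $U'\subseteq U$ and $W'\subseteq W$ have relative size at least $\varepsilon$. For a graph $H$ on $[v]$, let $N_H(G;V_1,\ldots,V_v)$ be the number of homomorphisms from $H$ to $G$ that map each $i$ into $V_i$.

\begin{theorem}
Let $H$ be a graph on $[v]$ with $k$ edges, no isolated vertices, and $m_2(H)\ge1$. There is $C=C(H)$ such that the following holds for all fixed $\tau,\eta\in(0,1]$. Put
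$$
B=\begin{cases}C(\tau\eta^v)^{-2/(k-1)}&\text{if $H$ is strictly $2$-balanced and $k\ge3$},\\ C(\tau\eta^v)^{-2}&\text{otherwise.}\end{cases}
$$
If $p\ge Bn^{-1/m_2(H)}$, then with high probability the following is true for every $G\subseteq G(n,p)$ and all disjoint sets $V_1,\ldots,V_v$ of size at least $\eta n$. If $(V_i,V_j)$ is $(\tau/C,p)$-regular in $G$ for every $ij\in E(H)$, then
$$
N_H(G;V_1,\ldots,V_v)=\Bigl(\prod_{ij\in E(H)}d_G(V_i,V_j)\pm\tau p^k\Bigr)\prod_{i=1}^v|V_i|.
$$
\end{theorem}
\begin{proof}
All implicit constants depend only on $H$. Let $\cH$ be the hypergraph of copies of $H$ on the vertex set $E(K_n)$, and let $q=C_0n^{-1/m_2(H)}$ for a large constant $C_0$. Pairs of copies intersecting in a subgraph $F$ with at least one edge contribute $O(n^{-v(F)}q^{-e(F)})=O(1/(Nq))$ to $\Delta_\cH(q)/\mu_\cH(q)^2$. Thus \eqref{eq:hyp} holds with $K=O(1)$.

Take $r=2$, with colour $1$ marking the edges of $G$. Let $\cT$ consist of the tests $e_G(U,W)$ and $N_H(G;V_1,\ldots,V_v)$, over all choices of disjoint sets. Then $|\cT|\le3^n+(v+1)^n\le e^{Nq}$. By Chebyshev's inequality, $e_\cH(X)=(1+o(1))\mu$ with high probability.

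Put $\varepsilon=\tau\eta^v/C_1$ for a large constant $C_1$. If $p\ge C(\tau\eta^v)^{-2}n^{-1/m_2(H)}$ and $C$ is large, then Theorem \ref{thm:main} applies. With high probability it gives, for every $G$, a graph $D\subseteq K_n$ such that
\begin{equation}\label{eq:model}
\begin{gathered}
|e_G(U,W)-p\,e_D(U,W)|\le\varepsilon n^2p,\\
|N_H(G;V_1,\ldots,V_v)-p^kN_H(D;V_1,\ldots,V_v)|\le2\varepsilon n^vp^k
\end{gathered}
\end{equation}
for all choices of the sets.

Suppose now that $H$ is strictly $2$-balanced with $k\ge3$, and that $p$ is below the bound just used. Then $m_2(H)>1$ and $d=\Theta(n^{v-2})$. Let $v_j$ be the least number of vertices spanned by $j$ edges of $H$. For $2\le j\le k-1$ we have $d_j=O(n^{v-v_j})$ and $(j-1)/(v_j-2)<m_2(H)$. Hence Theorem \ref{thm:strict} applies for some $\gamma=\gamma(H)$, and gives $\E\err(X,\cT)=O(B^{-(k-1)/2})$. For large $C$, Lemma \ref{lem:boost} with $\delta=(Np)^{-1/2}$ again yields \eqref{eq:model} with high probability.

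Finally, put $\rho_{ij}=d_G(V_i,V_j)/p$. By \eqref{eq:model}, $\rho_{ij}\le2$. Regularity and \eqref{eq:model} give
$$
\bigl|e_D(U,W)-\rho_{ij}|U||W|\bigr|=O(\tau/C+\tau/C_1)\,|V_i||V_j|
$$
for all $U\subseteq V_i$ and $W\subseteq V_j$. For sets of relative size below $\tau/C$ this bound is trivial. Replacing the adjacency indicators of $D$ by the constants $\rho_{ij}$, one edge of $H$ at a time, we obtain
$$
N_H(D;V_1,\ldots,V_v)=\Bigl(\prod_{ij\in E(H)}\rho_{ij}\pm O(\tau/C+\tau/C_1)\Bigr)\prod_{i=1}^v|V_i|.
$$
Since $\varepsilon n^v\le(\tau/C_1)\prod_i|V_i|$, the second line of \eqref{eq:model} finishes the proof.
\end{proof}

\end{document}
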